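\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[On 3-transitivity and universal minimal $G$-spaces]
{On 3-transitivity and universal minimal compact $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Uspenskij proved that no topological group $G$ acts 3-transitively on its
universal minimal compact $G$-space $M_G$. His proof uses the compactness of
the space of maximal chains of closed subsets of $M_G$. We give a simpler
proof, without hyperspaces or chains of closed sets. We well-order $M_G$ and
consider, for each $g\in G$, the first point that $g$ sends into a fixed
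compact set.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a topological group. By a {\em $G$-space} we mean a non-empty
Hausdorff space on which $G$ acts jointly continuously, and by a {\em $G$-map}
a continuous map that commutes with the action. A compact $G$-space is {\em
minimal} if all its orbits are dense. Up to isomorphism, exactly one minimal
compact $G$-space admits a $G$-map to every compact $G$-space. It is called
the {\em universal minimal compact $G$-space} and is denoted by $M_G$. An
action on a set with at least three points is {\em 3-transitive} if it is
transitive on ordered triples of distinct points.

Pestov showed that $M_G$ is the circle when $G$ is the group $H_+(S^1)$ of its
orientation-preserving homeomorphisms \cite[Theorem 6.6]{P1}. He suggested
that the Hilbert cube might play the same role for its own homeomorphism
group. Uspenskij refuted this by means of the following general result.

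\begin{thm}[Uspenskij \cite{U1}]
\label{main}
No topological group $G$ acts 3-transitively on $M_G$.
\end{thm}

In \cite{U1} the theorem is proved in the double hyperspace $\Exp\Exp M_G$.
The main step is to show that the maximal chains of closed sets form a closed
subset of this space, which requires going through the ways in which a chain
can fail to be maximal. The stabilizer of a point of $M_G$ must then preserve
a maximal chain, and an element that exchanges two suitable points gives a
contradiction. This is the only earlier proof known to me. It is also the one
described in \cite{U2} and \cite{GTZ}; the latter paper surveys subsequent
work on maximal chains.

The purpose of this note is to do without that main step. We use a single
well-ordering of $M_G$, unrelated to the topology, to define a finite cover of
$G$. No limits of chains or orders are taken, so no space of them has to be
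built and proved compact. The only auxiliary $G$-space is the greatest ambit,
from which $M_G$ is usually constructed in the first place.

Two ideas are retained from \cite{U1}: the stabilizer of a point of $M_G$ has
a fixed point in every compact $G$-space, and 3-transitivity should be used to
exchange two points while fixing a third. Proposition~\ref{cover} is a version
for stabilizers of one half of Pestov's criterion of extreme amenability
\cite[Theorems 7.1 and 8.1]{P2}, with essentially the same proof. Playing a
linear order against a transposition is familiar from the case of the
infinite symmetric group; see \cite{GW}. What appears to be new is the cover
of $G$ obtained from a well-ordering, and the resulting proof of
Theorem~\ref{main}.

\section{Proof of the main theorem}

The {\em greatest ambit} of $G$ is its Samuel compactification with respect to
the right uniformity. It is a compact $G$-space $S$ with a point $e$ such that
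$Ge$ is dense in $S$ and, for all $A,B\subset G$,
\begin{equation}
\label{near}
\overline{Ae}\cap\overline{Be}\ne\emptyset
\quad\Longrightarrow\quad 1\in\overline{AB^{-1}}.
\end{equation}
These facts are standard (see, for instance, \cite[Sections 1 and 2]{U3}), and
we need nothing else about $S$. They are verified in the Appendix.

\begin{prop}
\label{cover}
Let $H$ be the stabilizer of a point $p\in M_G$. Every finite cover of $G$ by
arbitrary subsets has a member $E$ such that $H\subset\overline{EE^{-1}}$.
\end{prop}

\begin{proof}
Let $q$ be the image of $p$ under a $G$-map $M_G\to S$. The cover is finite
and $Ge$ is dense, so $q\in\overline{Ee}$ for some member $E$. If $h\in H$,
then also $q=hq\in\overline{hEe}$. By \eqref{near} we have
$1\in\overline{EE^{-1}h^{-1}}$, that is, $h\in\overline{EE^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is 3-transitive on $X=M_G$. Fix $p\in X$, with stabilizer
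$H$. Since $X$ is compact Hausdorff and $|X|\ge3$, there is a compact set
$K\subset X\setminus\{p\}$ with at least two interior points.

For each $a\in K$ choose $b\in(\Int K)\setminus\{a\}$ and, by 3-transitivity,
an element $h_a\in H$ that exchanges $a$ and $b$. The points $a$ and $b$ have
disjoint neighbourhoods, the second of them contained in $K$. As
$h_aa=h_a^{-1}a=b$, continuity of the action gives open sets $U_a\ni a$ in $X$
and $W_a\ni h_a$ in $G$ such that
\begin{equation}
\label{move}
wU_a\cup w^{-1}U_a\subset K\setminus U_a\qquad\text{for all }w\in W_a.
\end{equation}

Well-order $X$. For $g\in G$ let $x_g$ be the least $x\in X$ with $gx\in K$,
and put
\[
E_a=\{g\in G: gx_g\in U_a\}.
\]
Finitely many of the sets $U_a$ cover $K$, and the corresponding sets $E_a$
cover $G$. By Proposition~\ref{cover}, $h_a\in\overline{E_aE_a^{-1}}$ for some
$a$. Hence there are $f,g\in E_a$ with $w=fg^{-1}\in W_a$. By \eqref{move},
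\[
fx_g=w(gx_g)\in K\setminus U_a,
\qquad
gx_f=w^{-1}(fx_f)\in K\setminus U_a.
\]
The first relation gives $x_f\le x_g$, and the second gives $x_g\le x_f$. So
$x_f=x_g$, and the first relation now says that $fx_f\notin U_a$. This
contradicts $f\in E_a$.
\end{proof}

\begin{example}
For $G=H_+(S^1)$ the action on $M_G=S^1$ is 2-transitive, and one can see
exactly where the argument stops. Identify $S^1\setminus\{p\}$ with $\R$, so
that $H$ is the group of increasing homeomorphisms of $\R$, and take
$K=[0,1]$. If $0<a<1$, then \eqref{move} can be achieved with a small non-zero
translation as $h_a$. At the two endpoints it cannot be achieved with any
$h_a\in H$: if an increasing homeomorphism moves a point, its inverse moves
that point in the opposite direction.
\end{example}

\begin{remark}
Such exceptional points always exist. Let $H$ be the stabilizer of a point of
$M_G$, and let $K$ be a non-empty compact subset of any $G$-space $X$, compact
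or not. Then there is $a\in K$ such that no $h\in H$ has both $ha$ and
$h^{-1}a$ in $(\Int K)\setminus\{a\}$. Otherwise \eqref{move} could be
arranged at every $a\in K$, and the last paragraph of the proof would apply
unchanged.
\end{remark}

\section{Appendix: The greatest ambit}

For completeness we recall the usual construction of $S$ and check
\eqref{near}.

Let $R$ be the set of right uniformly continuous functions
$\varphi:G\to[0,1]$. Thus $\varphi\in R$ if for every $\varepsilon>0$ there is
a neighbourhood $V$ of $1$ with $|\varphi(vx)-\varphi(x)|\le\varepsilon$ for
all $v\in V$ and $x\in G$. If $\varphi\in R$ and $g\in G$, then the function
$\varphi_g(x)=\varphi(gx)$ is in $R$, because $gvx=(gvg^{-1})gx$. The formula
$(gs)(\varphi)=s(\varphi_g)$ defines an action of $G$ by homeomorphisms of the
compact cube $[0,1]^R$. Put $e(\varphi)=\varphi(1)$, so that
$(ge)(\varphi)=\varphi(g)$, and let $S=\overline{Ge}$.

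For $\varphi$, $\varepsilon$, $V$ as above and $v\in V$, the inequality
$|(vs)(\varphi)-s(\varphi)|\le\varepsilon$ holds for all $s\in Ge$, and hence
for all $s\in S$. So the action on $S$ is jointly continuous at the points
$(1,s)$. Since $G$ acts by homeomorphisms, it is jointly continuous everywhere.

Finally, let $A,B\subset G$ be non-empty, and let $V$ be a neighbourhood of
$1$ that misses $AB^{-1}$. By the Birkhoff--Kakutani lemma, there is a
continuous right-invariant pseudometric $d$ on $G$ with
$\{x:d(x,1)<1\}\subset V$ (see \cite[Theorem 8.2]{HR} for the left-invariant
form). The function $\varphi(x)=\min\{1,d(x,B)\}$ belongs to $R$, since
$d(vx,x)=d(v,1)$. It is $0$ on $B$, and it is $1$ on $A$, since
$d(a,b)=d(ab^{-1},1)\ge1$ for $a\in A$ and $b\in B$. Therefore the coordinate
$s\mapsto s(\varphi)$ separates $\overline{Ae}$ from $\overline{Be}$, which
proves \eqref{near}.

\end{document}
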